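\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\dv}{\boldsymbol{d}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title{Coded Caching Gains under Arbitrary Placement:\\ Closing the Factor of Two for Files of Any Fixed Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For large libraries, the Maddah-Ali--Niesen coded caching scheme is known to be optimal under uncoded placement, but only within a factor of $2$ among all codes. This work removes the factor for files of any fixed size. With $K$ users each caching a fraction $\gamma$ of the library, we show that as the number of files grows, every scheme has delay at least $(1-\delta)(1-\gamma)/\gamma$, where $\delta=O(1/\sqrt{\log K\gamma})$ does not depend on the file size. The caches, transmissions and decoders may be arbitrary nonlinear functions. The largest possible caching gain is thus $K\gamma(1+o(1))$. The bound extends to systems with cache-less users and multiple antennas. There it shows that the scheme of Lampiris and Elia is asymptotically optimal among all codes whenever there are enough cache-less users to occupy the antennas. The proof combines an area theorem for randomly sampled transmissions with a resampling argument that extracts common information from them. We do not settle the opposite order of limits, in which the file size grows first.
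\end{abstract}

\section{Introduction}

In the coded caching problem of Maddah-Ali and Niesen~\cite{man}, a server holding $N$ files reaches $K$ users over one shared link. Each user first stores data amounting to a fraction $\gamma$ of the library, and later requests one file. For integer $t\triangleq K\gamma$, the scheme of~\cite{man} answers any set of requests with normalized delay
\begin{equation}\label{eq:man}
T_K=\frac{K(1-\gamma)}{1+K\gamma}<\frac{1-\gamma}{\gamma},
\end{equation}
so its Degrees of Freedom (DoF) are $K(1-\gamma)/T_K=1+K\gamma$. A basic question is whether any code can do substantially better when the library is large.

\subsection{Coded caching with uncoded placement}

If caches may hold only unmodified library bits, then \eqref{eq:man} is optimal for $N\ge K$ \cite{wtp,yma1}. Many later optimality results inherit this assumption. In particular, Lampiris and Elia~\cite{le} considered $K_1$ cache-aided users together with $K_2$ cache-less users. They proved that under uncoded placement a single antenna needs delay $K_2+T_{K_1}$. They also gave an $L$-antenna scheme that divides this delay by $L$ when $K_2$ is large enough. For unrestricted placement, their guarantee in that regime is a factor of $2$.

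\subsection{Coded caching with arbitrary placement}

The assumption matters, because coded placement does reduce the delay for small libraries \cite{cfl,gv}. For arbitrary codes, the multiplicative gap between achievability and converse went from $12$ in~\cite{man} to $4$ in~\cite{gr}, and was reduced further in~\cite{wbw}. Yu, Maddah-Ali and Avestimehr~\cite{yma2} brought it to $2.00884$, and to $2$ for large $N$. For large $N$ their bounds are exact when $K\le5$, when $t\le1$, and roughly when $\gamma\ge1/2$. With many users and small $\gamma$, however, they leave room for a caching gain of about $2K\gamma$. To our knowledge this is still the best general guarantee (cf.~\cite{tun}), and no better one is known for an arbitrary fixed file size.

\subsection{Present setting, and summary of contributions}

We fix the file size at an arbitrary value and let the library grow. This covers every family of schemes whose file size does not grow with $N$, including that of~\cite{man}. It is also the natural regime for asynchronous streaming. There, content is cut into segments that act as the files \cite{dec,yma2}, and adding content increases the number of segments but not their length.

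In this regime we prove, with no assumption on the structure of the code, that the optimal delay is $(1-o(1))(1-\gamma)/\gamma$ as $K\gamma\to\infty$. We then extend the bound to cache-less users and multiple antennas.

\subsection*{System Model}

The library $W=(W^1,\dots,W^N)$ consists of independent files, each uniform on a set $\Sigma$ of size $2^F$. Unless a base is shown, logarithms and entropies are in base $2^F$, so a file has entropy $1$. User $k\in[K]\triangleq\{1,\dots,K\}$ stores a function $Z_k$ of $W$ that takes at most $2^{\gamma NF}$ values, where $0<\gamma<1$. For each demand vector $\dv\in[N]^K$ the server sends a function $X_{\dv}$ of $W$. User $k$ must recover $W^{d_k}$ from $(\dv,X_{\dv},Z_k)$.

We measure the delay by
\begin{equation}
T=N^{-K}\sum_{\dv\in[N]^K}H(X_{\dv}),
\end{equation}
and write $T^\star_{N,F}(K,\gamma)$ for its minimum over all schemes. A lower bound on $T$ also bounds the worst-case delay, and the average delay of variable-length codes. Finally, let
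\begin{equation}
T^\star(K,\gamma)\triangleq\inf_{F\ge1}\ \liminf_{N\to\infty}\ T^\star_{N,F}(K,\gamma).
\end{equation}

\section{Main results}

\subsection{Cache-aided users on a single stream}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, with $\delta(t)\triangleq C/\sqrt{\log_2t}$, for all $K,\gamma$ with $K\gamma\ge2$ and for every file size $F$,
\begin{equation}\label{eq:main}
\liminf_{N\to\infty}T^\star_{N,F}(K,\gamma)\ \ge\ \big(1-\delta(K\gamma)\big)\frac{1-\gamma}{\gamma}.
\end{equation}
\end{theorem}
\begin{proof}
The proof is in Section~\ref{sec:conv}. Its main lemma is proved in Appendix~\ref{app:key}.
\end{proof}

\subsubsection*{Intuition}
Show an observer a long sequence of randomly chosen transmissions in which some users repeat the same request. Each transmission reveals something about such a user's cache, because it must decode to the same file. A standard argument values this information at the current uncertainty about that file. The uncertainty may fall linearly to zero, since the transmissions can also leak unrequested files. Summing then gives the area of a triangle, which is half of what is needed.

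We show that a leak does not count if it can be undone by changing a few of the observed transmissions. A leak that cannot be undone is also present in an independent sequence of transmissions, so it makes the transmissions redundant. Accounting for this redundancy recovers the other half.

\begin{corollary}\label{cor:opt}
For integer $t=K\gamma\ge2$, we have $(1-\delta(t))T_K\le T^\star(K,\gamma)\le T_K$. Hence the optimal DoF is $t(1+o(1))$ as $t\to\infty$, uniformly in $\gamma$. For every $\gamma\in(0,1)$,
\begin{equation}
\lim_{K\to\infty}T^\star(K,\gamma)=\frac{1-\gamma}{\gamma}.
\end{equation}
\end{corollary}
\begin{proof}
The scheme of~\cite{man} achieves \eqref{eq:man} with $F=\binom Kt$ for every $N$. For the last claim, use that scheme with $\lfloor K\gamma\rfloor$ in place of $t$.
\end{proof}

\begin{remark}
The transmissions of a device-to-device scheme together form a valid $X_{\dv}$. The delay $(1-\gamma)/\gamma$ of Ji, Caire and Molisch~\cite{jcm} is therefore asymptotically optimal in the same sense.
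\end{remark}

\begin{remark}\label{rem:scope}
The factor $2$ of~\cite{yma2} also holds when $F\to\infty$ before $N\to\infty$. Theorem~\ref{thm:main} does not cover that order of limits. It shows that any sequence of schemes violating the bound in \eqref{eq:main} must have a file size that tends to infinity with $N$.
\end{remark}

\subsection{Cache-less users and multiple antennas}

We now turn to the setting of~\cite{le}, where $K_1$ users have caches of normalized size $\gamma$, $K_2$ users have none, and $K=K_1+K_2$. In the $L$-antenna version, user $k$ receives $y_k=\mathbf h_k^H\mathbf x+w_k$. The channel matrix $\mathbf H$ is fixed, the noises are independent $\mathcal{CN}(0,1)$, and the average transmit power is at most $P$.

\begin{theorem}\label{thm:miso}
Let $K_1\gamma\ge2$, fix $F$, and put $\underline T=K_2+(1-\delta(K_1\gamma))\frac{1-\gamma}{\gamma}$.
\begin{enumerate}
\item[(a)] On the shared link, every sequence of schemes with $N\to\infty$ has $\liminf T\ge\underline T$.
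\item[(b)] Fix $P$ and a number $n_c$ of channel uses. Suppose that for infinitely many $N$ there is an $L$-antenna scheme in which, for every demand, each user errs with probability at most $\varepsilon$. Then, with $I_0=n_cL\log_2(1+\|\mathbf H\|^2P)$,
\begin{equation}\label{eq:miso}
\frac{I_0+\log_2(I_0+1)+4+K}{F}+K\varepsilon\ \ge\ \underline T .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:miso}.
\end{proof}

\begin{corollary}
Let $N\to\infty$, and then let $P,F\to\infty$ and $\varepsilon\to0$. The normalized delay $n_c\log_2P/F$ of any $L$-antenna scheme is asymptotically at least $\underline T/L$. In particular, the delay $(K_2+T_{K_1})/L$, achieved in \cite[Theorem~1]{le} for integer $K_1\gamma$ and $K_2\ge\max\{L,(L-1)T_{K_1}\}$, is optimal among all codes up to a factor $1+O(\delta(K_1\gamma))$ as $K_1\gamma\to\infty$.
\end{corollary}
\begin{proof}
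Take the stated limits in \eqref{eq:miso} and use \eqref{eq:man}.
\end{proof}

\section{Converse Description}\label{sec:conv}

\paragraph*{Notation}
We write $u=1-\gamma$, and $\avg$ denotes a uniform average. The term $o(1)$ refers to $N\to\infty$ with all other parameters fixed.

\subsection{Overview and preliminary reductions}

We first state a lemma about one user who observes independent samples of the library. We then apply it to sampled transmissions and integrate over the number of samples. Holding some demands fixed while others vary is an idea used in~\cite{yma2}. The integration follows the pattern of area theorems in coding theory~\cite{mmu}.

Take a sequence of schemes with $N\to\infty$ whose delays converge to a finite $T$. Of the cache constraint we use only $H(Z_k)\le\gamma N+O(1)$.

\paragraph{Bounded alphabet}
Fix $\omega>0$. Whenever $X_{\dv}$ takes a value of probability below $2^{-\omega F}$, send instead a flag and the $K$ requested files. By Markov's inequality this happens with probability at most $H(X_{\dv})/\omega$, so the delay grows by a factor of at most $1+K/\omega$. The new message takes at most $2^{\omega F}+2^{KF}$ values. Since $\omega$ is arbitrary, we may assume that all $X_{\dv}$ lie in one set $\mathcal X$ that does not depend on $N$.

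\paragraph{Full caches}
By adding files to the caches one at a time, we may assume that
\begin{equation}\label{eq:full}
H(Z_k)=\gamma N+O(1),\qquad H(W|Z_k)=uN+O(1).
\end{equation}
Then $\avg_bH(W^b|Z_k)\ge u-o(1)$, which gives $T\ge u$. We may also assume $T\le u/\gamma$, as otherwise there is nothing to prove.

\subsection{A single user observing random samples}\label{sec:single}

Let $Z$ be a function of $W$ and let $\mathcal E$ be a finite set. For $b\in[N]$ and $e\in\mathcal E$, let $X_{b,e}\in\mathcal X$ be a function of $W$, and suppose there are decoders $f_{b,e}$ with
\begin{equation}
W^b=f_{b,e}(X_{b,e},Z).
\end{equation}
In the application, $b$ is the user's own demand and $e$ lists demands of other users.

Let $O_1,O_2,\dots$ be conditionally i.i.d.\ given $W$, with values in a set of size at most $N^{C_0}$. Write $Y_n=(O_1,\dots,O_n)$, and fix $1\le n\le C_0N$. A \emph{hint} is any finite-valued random variable $A$, jointly distributed with $(W,Y_n)$, such that $H(A|Y_n)\le N^{3/4}$. Define
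\begin{equation}
a_b=\avg_eH(X_{b,e}|Y_n),\quad
a_b'=\inf_A\avg_eH(X_{b,e}|Y_n,A),\quad
a_b''=\inf_A\avg_eH(X_{b,e}|Y_n,A,Z),
\end{equation}
where the infima are over hints. Let $a\ge a'\ge a''$ be the averages over $b$.

\begin{lemma}\label{lem:key}
For every integer $J\ge1$ there is a random variable $\Lambda$, conditionally independent of $(O_1,O_2,\dots)$ given $W$, such that
\begin{align}
\tfrac1NH(W|\Lambda)&\le a-a''+2^J(a-a')+o(1),\label{eq:key1}\\
\tfrac1NI(W;\Lambda|Y_n,Z)&\le\tfrac1{JN}H(W|Z)+2^J(a-a').\label{eq:key2}
\end{align}
The term $o(1)$ depends only on $N,J,C_0,|\Sigma|$ and $|\mathcal X|$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:key}.
\end{proof}

When the right side of \eqref{eq:key2} is small, $\Lambda$ acts as approximate common information, in the sense of G\'acs and K\"orner~\cite{gk}, between the library and $(Y_n,Z)$. We use it as follows. Fix an integer $p\ge1$, let $n^+=n+\lceil n/p\rceil$, and put
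\begin{equation}\label{eq:delta}
h(n)=\tfrac1NH(W|Y_n,Z),\qquad
\Delta(n)=h(n)+\frac{n}{n^+-n}\big(h(n)-h(n^+)\big).
\end{equation}
The function $h$ is nonincreasing and convex, because its decrement is $\frac1N[H(O_{n+1}|Y_n,Z)-H(O_1|W)]$. The number $\Delta(n)$ is the value at $0$ of a secant of $h$, so $0\le\Delta(n)\le h(0)$. The difference $h(0)-\Delta(n)$ measures the redundancy of the samples. It is a secant version of their dual total correlation (cf.~\cite{austin}).

\begin{lemma}\label{lem:secant}
With $\kappa=1+(p+2)2^{p^2}$,
\begin{equation}\label{eq:secant}
\Delta(n)\le a'-a''+\kappa(a-a')+\frac2p\,h(0)+o(1).
\end{equation}
\end{lemma}
\begin{proof}
Take $\Lambda$ from Lemma~\ref{lem:key} with $J=p^2$, and let $\zeta$ be the left side of \eqref{eq:key2}. The function $h_\Lambda(j)=\frac1NH(W|Y_j,Z,\Lambda)$ is also convex. It satisfies $h_\Lambda(n)=h(n)-\zeta$ and $h_\Lambda(n^+)\le h(n^+)$. Since $n/(n^+-n)\le p$,
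\[
\tfrac1NH(W|\Lambda)\ge h_\Lambda(0)\ge h_\Lambda(n)+\frac n{n^+-n}\big(h_\Lambda(n)-h_\Lambda(n^+)\big)\ge\Delta(n)-(p+1)\zeta .
\]
Now apply \eqref{eq:key1}, \eqref{eq:key2} and $(p+1)/p^2\le2/p$.
\end{proof}

\subsection{Sampling the transmissions}

Fix integers $2\le m\le K$ and $q\ge2$. We will let $N\to\infty$ and then $q\to\infty$. Constants in terms written $O(1/q)$ do not depend on $q$ or $N$.

\paragraph{Classes and rounds}
For $i\in[m]$, a \emph{class of level $i$} is a pair $c=(S,\dv_S)$, where $S\subseteq[K]$ has size $K-m+i$ and $\dv_S\in[N]^S$. A \emph{sample} of $c$ is a pair $(\dv,X_{\dv})$, where $\dv$ extends $\dv_S$ by fresh uniform demands.

For each $i$, draw $q^{m-i+1}$ classes of level $i$ independently and uniformly. A \emph{round} consists of $q^{i-1}$ samples from each drawn class of level $i$, for all $i$. It has $q^m$ samples per level and $\nu=mq^m$ samples in total. Let $O_j$ be the $j$th round and $Y_n=(O_1,\dots,O_n)$. Entropies are computed with the drawn classes fixed, and in this section $\Ex$ averages over their choice.

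For a fresh sample of a class $c$, write $r(c|V)=H(X_{\dv}|\dv,V)$. Let $V$ be constant or equal to some $Z_k$, and let $\lambda(n)$ be the sum of $r(c|Y_n,V)$ over the samples in a round. The chain rule gives $\lambda(n+1)\le I(W;O_{n+1}|Y_n,V)\le\lambda(n)$. Hence, for any $n_0$,
\begin{equation}\label{eq:chain}
\sum_{n<n_0}\lambda(n)=I(W;Y_{n_0}|V)+O(1).
\end{equation}
The same identity holds if one class is deleted from all rounds.

\paragraph{The memory constraint}
For a drawn class $c$ of level $i$, define
\[
r_i(n)=\Ex\,r(c|Y_n),\qquad g_i(n)=\avg_{k\in[K]}\Ex\big[r(c|Y_n)-r(c|Y_n,Z_k)\big]\ge0 .
\]
Set
\begin{equation}
\sigma=T-u+\frac{um}{K}>0,\qquad\tau_0=\frac{2u}{\sigma},\qquad n_0=\Big\lfloor\frac{\tau_0N}{\nu}\Big\rfloor .
\end{equation}
We have $I(W;Y_{n_0})-I(W;Y_{n_0}|Z_k)=I(Z_k;Y_{n_0})\le H(Z_k)$. So \eqref{eq:full} and \eqref{eq:chain} give
\begin{equation}\label{eq:memory}
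\frac\nu N\sum_{n<n_0}\frac1m\sum_{i=1}^mg_i(n)\le\gamma+o(1).
\end{equation}

\paragraph{The information in one sample}
Define $h_k$ and $\Delta_k$ by \eqref{eq:delta} with $Z=Z_k$. Let $\bar h$ and $\bar\Delta$ be their averages over $k$ and over the classes.

Fix $i\ge2$ and $N^{7/8}\le n<n_0$. Let $c=(S,\dv_S)$ be the first drawn class of level $i$, and let $Y_n^-$ be $Y_n$ without the samples of $c$. For $k\in S$, let $c_k=(S\setminus\{k\},\dv_{S\setminus\{k\}})$, a class of level $i-1$. Form $\hat Y_n$ from $Y_n^-$ by adding $q^{i-2}$ samples of $c_k$ to each round.

The law of $(W,\hat Y_n)$ does not depend on $d_k$. We can therefore apply Lemma~\ref{lem:secant} to the observations $\hat Y_n$, with $Z=Z_k$, $b=d_k$ and $e=\dv_{[K]\setminus S}$. Here $a=r(c_k|\hat Y_n)$.

To bound $a'$, fix $d_k$ and a hint $A$. Let $\mathbf O$ be the $\ell=nq^{i-1}$ samples of $c$ in $Y_n$, taken conditionally independent of $(\hat Y_n,A)$ given $W$. Then
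\begin{align*}
\ell\,r(c|\hat Y_n,A)&\ge I(W;\mathbf O|\hat Y_n,A)\ge I(W;\mathbf O|Y_n^-)-I(W;\hat Y_n,A|Y_n^-)\\
&\ge\ell\,r(c|Y_n)-nq^{i-2}\log|\mathcal X|-N^{3/4}.
\end{align*}
The same calculation holds conditionally on $Z_k$. Writing $\xi$ for any error term of the form $O(1/q)+o(1)$, uniform in $n$, we get
\begin{equation}\label{eq:hints}
a'\ge\avg_{d_k}r(c|Y_n)-\xi,\qquad a''\ge\avg_{d_k}r(c|Y_n,Z_k)-\xi .
\end{equation}
For $j\le2n_0$, the quantities $\frac1NH(W|\hat Y_j,Z_k)$ and $h_k(j)$ both lie within $jq^{i-1}\log|\mathcal X|/N=O(1/q)$ of $\frac1NH(W|Y_j^-,Z_k)$. So the left side of \eqref{eq:secant} is within $\xi$ of $\Delta_k(n)$. The right side is nonincreasing in $a'$ and $a''$. Taking $k$ uniform in $S$, and including this choice in $\Ex$, we obtain
\begin{equation}\label{eq:one}
\Ex\big[r(c|Y_n)-r(c|Y_n,Z_k)\big]\ge\Ex\Delta_k(n)-\kappa\big(\Ex\,r(c_k|\hat Y_n)-r_i(n)\big)-\frac{2u}p-\xi .
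\end{equation}
The expression multiplying $\kappa$ is at least $-\xi$, by \eqref{eq:hints} and $a\ge a'$.

\paragraph{Telescoping over the levels}
Let $c'$ be the first drawn class of level $i-1$, and put
\[
\beta_i(n)=\Ex\,r(c'|Y_n^-)-r_{i-1}(n)\ge0 .
\]
The class $c_k$ is uniform of level $i-1$ and independent of the classes in $Y^-_n$. Dropping the samples of $c'$ from $\hat Y_n$ lets $c_k$ take the place of $c'$. Hence $\Ex\,r(c_k|\hat Y_n)\le r_{i-1}(n)+\beta_i(n)$.

The terms $\beta_i(n)$ are small on average. With $V$ constant, deleting $c$ changes $\Ex\lambda(n)$ by at least $q^m\beta_i(n)-q^{i-1}\log|\mathcal X|$, and it cannot increase $I(W;Y_{n_0})$. By \eqref{eq:chain},
\begin{equation}\label{eq:beta}
\frac1{n_0}\sum_{n<n_0}\beta_i(n)\le\xi .
\end{equation}

Multiply \eqref{eq:one} by $|S|/K$. The users outside $S$ number at most $m$, contribute nonnegatively to $g_i$, and have $\Delta_k\le u+o(1)$. Therefore
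\[
g_i(n)\ge\bar\Delta(n)-\frac{um}K-\frac{2u}p-\kappa\big(r_{i-1}(n)-r_i(n)+\beta_i(n)\big)-\xi\qquad(i\ge2).
\]
For $i=1$ we use $g_1(n)\ge0\ge\bar\Delta(n)-u-o(1)$. The differences $r_{i-1}-r_i$ sum to at most $r_1(n)\le T+o(1)\le u/\gamma+o(1)$. Inserting these bounds and \eqref{eq:beta} in \eqref{eq:memory} gives
\begin{equation}\label{eq:sum}
\gamma\ge\frac\nu N\sum_{N^{7/8}\le n<n_0}\bar\Delta(n)-\tau_0u\epsilon_0-\xi,\qquad
\epsilon_0\triangleq\frac1m+\frac mK+\frac2p+\frac\kappa{\gamma m}.
\end{equation}

\subsection{Delay calculation}

Each round lowers $\bar h$ by at most $\nu\log|\mathcal X|/N$. Along a subsequence, the functions $\tau\mapsto\bar h(\lfloor\tau N/\nu\rfloor)$ therefore converge locally uniformly to a continuous nonincreasing $\eta\ge0$ with $\eta(0)=u$.

We claim that $\eta(\tau)\ge u-\sigma\tau$. The drawn classes name only $O(1)$ files. Given these files and $Z_k$, a sample from $(S,\dv_S)$ with demand $\dv$ carries at most $H(X_{\dv})-\mathbf 1\{k\in S\}H(W^{d_k}|Z_k)$ information about $W$. After averaging over the class, $\dv$ is uniform and independent of $S$. The mean of this bound is then at most $T-(1-m/K)u+o(1)=\sigma+o(1)$, which proves the claim.

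Let $\mathcal I=\int_0^{\tau_0}\eta$ and $v=\eta(\tau_0)$. The normalized sum in \eqref{eq:sum} converges to
\[
\int_0^{\tau_0}\big[(p+1)\eta(\tau)-p\,\eta(\tau+\tau/p)\big]d\tau
\ge(p+1)\mathcal I-\frac{p^2}{p+1}\Big(\mathcal I+\frac{\tau_0v}p\Big)
\ge2\mathcal I-\tau_0v-\frac{\tau_0u}p .
\]
On $[0,\tau_0]$ we have $\eta(\tau)\ge\max\{v,u-\sigma\tau\}$, so
\[
2\mathcal I-\tau_0v\ge\tau_0v+\frac{(u-v)^2}\sigma=\frac{u^2+v^2}\sigma\ge\frac{u^2}\sigma .
\]
Letting $q\to\infty$ in \eqref{eq:sum} now yields $\gamma\ge\frac{u^2}\sigma(1-2\epsilon_0-2/p)$. We substitute the value of $\sigma$ and use $u+u^2/\gamma=u/\gamma$ to get
\begin{equation}\label{eq:final}
T\ge\frac{1-\gamma}\gamma\Big(1-\frac6p-\frac2m-\frac{3m}K-\frac{2\kappa}{\gamma m}\Big).
\end{equation}
Neither $F$ nor $|\mathcal X|$ appears in this bound.

For $t=K\gamma\ge16$, choose $m=\lceil K/\sqrt t\,\rceil$ and $p=\lfloor\frac12\sqrt{\log_2t}\rfloor$. Then $m\ge\gamma m\ge\sqrt t$, $m/K\le2/\sqrt t$ and $\kappa\le(p+3)t^{1/4}$. The loss in \eqref{eq:final} is $O(1/\sqrt{\log_2t})$. For $2\le t<16$, \eqref{eq:main} is trivial once $C\ge2$. This proves Theorem~\ref{thm:main}.\hfill$\square$

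\section{Examples}

\begin{example}
Let $\gamma=1/10$ and let $K\to\infty$. For large $N$, the bounds in \cite[Theorems~2 and~4]{yma2} approach $4.5$ and $5.05$ respectively, while \eqref{eq:man} approaches $9$. Corollary~\ref{cor:opt} shows that $T^\star\to9$.
\end{example}

\begin{example}
Suppose the residual entropy decays linearly, so that $\eta(\tau)=\max\{0,u-\sigma\tau\}$. Crediting each sample with $\eta(\tau)$ gives only $\gamma\ge u^2/(2\sigma)$. Up to error terms, Lemma~\ref{lem:secant} credits it with the intercept $\eta(\tau)-\tau\eta'(\tau)$, which equals $u$ for all $\tau<u/\sigma$. The result is $\gamma\ge u^2/\sigma$, and with $\sigma=T-u$ this reads $T\ge(1-\gamma)/\gamma$.
\end{example}

\section{Conclusion and Final Remarks}

For any fixed file size and a sufficiently large library, no coding within or across files, linear or not, improves the leading term $K\gamma$ of the caching gain. In this limit, the conclusions of~\cite{le} on the cost of cache-less users hold for arbitrary placement.

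Two questions remain. The first is whether \eqref{eq:man} is exactly optimal for each finite $K\gamma$. The second is whether the limits in $F$ and $N$ can be exchanged. Our proof needs $N$ to be very large compared with $F$, because Appendix~\ref{app:key} treats a whole probability distribution on $\Sigma$ as a small amount of information.

\appendices

\section{Proof of Lemma~\ref{lem:key}}\label{app:key}

Write $Y=Y_n$, and let $d_H$ be the Hamming distance between sequences of $n$ observations. All estimates below are uniform in $b$ and in the system of Section~\ref{sec:single}.

We build a predictor $\Lambda_b$ for each file, and then alternately resample the observations and the library while keeping the predictors. A certificate, carried through these steps, shows that the predictors stay accurate. Fix $0<\alpha<1$, which will be sent to $0$ at the end.

\subsection{Stable hints}

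This step is a form of the pinning argument of \cite{montanari,rt}. Fix $b$, and let
\[
\mathcal B_{b,e}=\{x\in\mathcal X:f_{b,e}(x,Z)=W^b\},\qquad V_{b,e}=(X_{b,e},\mathcal B_{b,e}).
\]
The function $\phi(s)=\inf\{\avg_eH(V_{b,e}|Y,A):H(A|Y)\le s\}$ is nonincreasing and bounded independently of $N$. There are $\Theta(\ln N)$ values $s=3^jN^{2/3}$, $j\ge0$, with $3s\le N^{3/4}$. One of them has $\phi(s)-\phi(3s)=O(1/\ln N)$. Fix this $s$, and fix a joint law of $(W,Y,A)$ that attains $\phi(s)$ to within $1/\ln N$.

Let $A^\dagger$ be any variable, jointly distributed with $(W,Y,A)$, with $H(A^\dagger|Y)\le2s$. Then $\avg_eI(V_{b,e};A^\dagger|Y,A)=o(1)$, and Pinsker's inequality gives
\begin{equation}\label{eq:pin}
\avg_e\Ex\,\big\|P_{V_{b,e}|Y,A,A^\dagger}-P_{V_{b,e}|Y,A}\big\|_{\rm TV}=o(1).
\end{equation}
We will combine this with the following fact, obtained by listing the changed positions and their new values:
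\begin{equation}\label{eq:near}
\Ex\,d_H(Y,Y')=O(N^{3/5})\quad\Longrightarrow\quad H(Y'|Y)=O(N^{3/5}\ln N)=o(s).
\end{equation}

Define
\[
\pi_e(x|Y)=\Pr(X_{b,e}=x|Y),\quad\pi^*_e(x|Y,A)=\Pr(X_{b,e}=x|Y,A),\quad\theta_e(x|Y,A)=\Pr(x\in\mathcal B_{b,e}|Y,A),
\]
and let $a_b^*=\avg_eH(X_{b,e}|Y,A)\ge a_b'$. Correct decoding means that $X_{b,e}\in\mathcal B_{b,e}$ always. So, given $(Y,A)$, the divergence of the law of $\mathcal B_{b,e}$ conditioned on $X_{b,e}=x$ from its unconditioned law is at least $-\log\theta_e(x|Y,A)$. Also, $\mathcal B_{b,e}$ is a function of $(Z,W^b)$, and $(A,W^b)$ is a hint. Hence
\begin{equation}\label{eq:theta}
\avg_e\Ex\big[-\log\theta_e(X_{b,e}|Y,A)\big]\le\avg_eI(X_{b,e};\mathcal B_{b,e}|Y,A)\le a_b^*-a_b'' .
\end{equation}

\subsection{Predictors and certificates}

Let $\mathcal G$ be the set of vectors, indexed by $\Sigma$, whose entries are nonnegative multiples of $\alpha$ with sum at most $1+\alpha|\Sigma|$. Its size does not depend on $N$. Define $\Gamma_b(y,z)\in\mathcal G$ by letting its entry at $w\in\Sigma$ be
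\[
\avg_e\sum_{x:\,f_{b,e}(x,z)=w}\pi_e(x|y),
\]
rounded up to a multiple of $\alpha$. Before rounding, this is the law of the decoder's output on a transmission guessed from $y$ alone.

A \emph{state} is a joint law of $(W,Y,\Lambda)$, with $\Lambda=(\Lambda_1,\dots,\Lambda_N)\in\mathcal G^N$, in which $(W,Y)$ has its original law. A \emph{certificate} for $b$ extends $(W,Y,\Lambda_b)$ by variables $(A,E,U,\tilde Y)$ such that:
\begin{enumerate}
\item[C1.] $(W,Y,A)$ has the law fixed above. Given $(W,Y,A)$, the variable $E$ is uniform on $\mathcal E$, and given also $E$, we have $U\sim\pi_E^*(\cdot|Y,A)$.
\item[C2.] $\Ex\,d_H(Y,\tilde Y)=O(N^{3/5})$.
\item[C3.] $\Lambda_b=\Gamma_b(\tilde Y,Z)$ with probability $1-o(1)$.
\item[C4.] The law of $(\tilde Y,E,U)$ is within $o(1)$ in total variation of $P_Y(y)\pi_e(x|y)/|\mathcal E|$.
\end{enumerate}
Its \emph{cost} is
\begin{equation}\label{eq:cost}
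\epsilon_b\triangleq I(E,U;W,A,\tilde Y,\Lambda_b|Y)=a_b-a_b^*+I(E,U;\tilde Y,\Lambda_b|W,Y,A),
\end{equation}
where the equality follows from C1.

In the \emph{initial state}, $\Lambda_b=\Gamma_b(Y,Z)$. Taking $\tilde Y=Y$ and drawing $(A,E,U)$ as in C1 gives certificates of cost at most $a_b-a_b'$. We will transform the state at most $2J$ times, so the errors in C2--C4 keep their stated order.

\begin{lemma}\label{lem:predict}
A certificate of cost $\epsilon_b$ implies
\[
H(W^b|\Lambda_b)\le a_b-a_b''+\epsilon_b+\log(1+2\alpha|\Sigma|)+o(1).
\]
\end{lemma}
\begin{proof}
By the definition of $\Gamma_b$,
\[
\avg_e\sum_x\pi_e(x|\tilde Y)\mathbf 1\{x\in\mathcal B_{b,e}\}\le\Gamma_b(\tilde Y,Z)(W^b).
\]
Take the conditional expectation given $(Y,A,A^\dagger)$, where $A^\dagger=(\tilde Y,\Gamma_b(\tilde Y,Z),W^b)$. By C2 and \eqref{eq:near}, the estimate \eqref{eq:pin} applies. Together with C3, it shows that
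\begin{equation}\label{eq:Q}
Q\triangleq\avg_e\sum_x\pi_e(x|\tilde Y)\theta_e(x|Y,A)\quad\text{satisfies}\quad\Ex\max\{0,Q-\Lambda_b(W^b)\}=o(1).
\end{equation}
Now consider
\[
G=\alpha+\frac{\pi_E(U|\tilde Y)\,\theta_E(U|Y,A)}{\pi_E^*(U|Y,A)} .
\]
Condition on $(W,Y,A,\tilde Y)$. Let $P_1$ be the conditional law of $(E,U)$, and let $P_0$ be the law in C1. Jensen's inequality gives $\Ex_{P_1}\log G\le D(P_1\|P_0)+\log\Ex_{P_0}G$. Here $\Ex_{P_0}G\le\alpha+Q$, and the mean divergence is $I(E,U;\tilde Y|W,Y,A)\le\epsilon_b$. With \eqref{eq:Q},
\begin{equation}\label{eq:Gup}
\Ex\log G\le\epsilon_b+\Ex\log\big(\alpha+\Lambda_b(W^b)\big)+o(1).
\end{equation}

For a lower bound, use C4 to couple $(\tilde Y,E,U)$ with a triple that has exactly the law stated there. The two triples agree on an event $\mathcal A$ of probability $1-o(1)$. Then
\[
\Ex[\mathbf 1_{\mathcal A}\log\pi_E(U|\tilde Y)]\ge-a_b,\quad
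\Ex[\mathbf 1_{\mathcal A}\log\theta_E(U|Y,A)]\ge a_b''-a_b^*,\quad
\Ex[-\mathbf 1_{\mathcal A}\log\pi^*_E(U|Y,A)]\ge a_b^*-o(1).
\]
The second bound follows from C1 and \eqref{eq:theta}. The third follows from C1, since $\log\pi_E^*(U|Y,A)$ has a bounded second moment when $\mathcal X$ is fixed. Outside $\mathcal A$ we use $G\ge\alpha$. Thus $\Ex\log G\ge a_b''-a_b-o(1)$, and \eqref{eq:Gup} gives
\[
\Ex\big[-\log(\alpha+\Lambda_b(W^b))\big]\le a_b-a_b''+\epsilon_b+o(1).
\]
The entries $\alpha+\Lambda_b(w)$ sum to at most $1+2\alpha|\Sigma|$. The claim follows because cross-entropy is at least entropy.
\end{proof}

\subsection{Resampling the observations}

We use Marton's transportation inequality~\cite{marton}: if $P$ is a product measure on $n$ finite coordinates and $P'$ is any probability measure on the same space, then they have a coupling with $\Ex\,d_H\le\sqrt{nD(P'\|P)/2}$, the divergence being in nats.

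\begin{lemma}\label{lem:noise}
If a state $P_{WY\Lambda}$ has certificates of costs $\epsilon_b$, then the state $P_{W\Lambda}P_{Y|W}$ has certificates of costs at most $\epsilon_b$.
\end{lemma}
\begin{proof}
Fix $b$. Let $\mu(w,y)$ be the conditional law of $\Lambda_b$ given $(W,Y)=(w,y)$, with its entries rounded down to multiples of $1/N$. It takes at most $(N+1)^{|\mathcal G|}$ values. Let $P_w$ be the law of $Y$ given $W=w$, which is a product measure.

Given $W=w$, draw $Y'\sim P_w$. Independently, draw $\mu_0$ with the law of $\mu(w,Y)$ under $P_w$. Then draw $Y$ from Marton's coupling of $P_w$ with $P_w(\,\cdot\,|\mu(w,\cdot)=\mu_0)$, conditionally on its first component being $Y'$. Both $(W,Y)$ and $(W,Y')$ have the original law, and $\mu(W,Y)$ is independent of $Y'$ given $W$. The mean divergence in Marton's inequality is $H(\mu_0|W)=O(\ln N)$, so
\begin{equation}\label{eq:ham}
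\Ex\,d_H(Y,Y')=O(\sqrt{N\ln N}).
\end{equation}
Next draw $(\Lambda_b,A,E,U,\tilde Y)$ from the old certificate given $(W,Y)$. Independently, draw a stable hint $A'$ given $(W,Y')$. We make two small corrections, each with fresh randomness.

First, the law of $\Lambda_b$ given $(W,Y')$ is within $O(1/N)$ of $\Ex[\mu_0|W]$, and hence of $P_{\Lambda_b|W}$. From $(W,Y',\Lambda_b)$ we can therefore generate $\Lambda_b'$ that equals $\Lambda_b$ with probability $1-o(1)$ and has exactly the law $P_{\Lambda_b|W}$ given $(W,Y')$.

Second, \eqref{eq:ham} and \eqref{eq:near} give $H(Y',A'|Y)\le2s$ and $H(Y,A|Y')\le2s$. By \eqref{eq:pin}, both $\pi_e^*(\cdot|Y,A)$ and $\pi_e^*(\cdot|Y',A')$ are on average within $o(1)$ of the law of $X_{b,e}$ given $(Y,A,Y',A')$. By maximal coupling, we can generate from $(E,U,Y,A,Y',A')$ a variable $U'\sim\pi_E^*(\cdot|Y',A')$ that equals $U$ with probability $1-o(1)$.

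Then $(A',E,U',\tilde Y)$ is a certificate for $(W,Y',\Lambda_b')$. Condition C1 holds even conditionally on $\Omega=(W,Y,A,Y',A')$. Condition C2 follows from \eqref{eq:ham} and the triangle inequality, and C3 and C4 are affected only by $o(1)$. For the cost, data processing gives
\begin{align*}
I(E,U';\tilde Y,\Lambda_b'|W,Y',A')&\le I(E,U';Y,A|W,Y',A')+I(E,U';\tilde Y,\Lambda_b'|\Omega)\\
&\le0+I(E,U;\tilde Y,\Lambda_b|\Omega)=I(E,U;\tilde Y,\Lambda_b|W,Y,A).
\end{align*}
By \eqref{eq:cost}, the cost has not increased.
\end{proof}

\subsection{Resampling the library}

This step uses a conditionally independent copy, the device behind the inequality of Zhang and Yeung~\cite{zy}.

\begin{lemma}\label{lem:world}
Suppose a state has certificates of costs $\epsilon_b$, and $\Lambda$ is independent of $Y$ given $W$. Then there is a state $(W',Y,\Lambda)$, with the same value of $Z$, that has certificates of costs at most $2\epsilon_b$ and satisfies
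\begin{equation}\label{eq:drop}
I(W';\Lambda|Z)\le I(W;\Lambda|Z)-I(W;\Lambda|Y,Z)+\sum_b\epsilon_b .
\end{equation}
\end{lemma}
\begin{proof}
Given $(W,Y,\Lambda)$, draw the certificates $(A_b,E_b,U_b,\tilde Y_b)$ independently over $b$, each from its law given $(W,Y,\Lambda_b)$. Put $\chi_b=(E_b,U_b)$ and $\chi=(\chi_b)_b$. Let $(W',(A_b')_b)$ be a copy of $(W,(A_b)_b)$, drawn from its conditional law given $(Y,Z,\chi)$ with fresh randomness.

The library $W'$ produces the same cache $Z$, and $(W',A_b',Y,\chi)$ has the same law as $(W,A_b,Y,\chi)$. So $(A_b',E_b,U_b,\tilde Y_b)$ satisfies C1--C4 for the new state.

Let $D_b=(Z,(\chi_{b'})_{b'\ne b})$. Given $(Y,D_b,\chi_b)$, the pairs $(W',A_b')$ and $(\tilde Y_b,\Lambda_b)$ are independent. Hence the new cost obeys
\[
I(\chi_b;W',A_b',\tilde Y_b,\Lambda_b|Y)\le I(\chi_b;D_b,W,A_b|Y)+I(\chi_b;\tilde Y_b,\Lambda_b|Y,D_b).
\]
Each term on the right is at most $I(\chi_b;D_b,W,A_b,\tilde Y_b,\Lambda|Y)$. This equals $\epsilon_b$, by the way the certificates were drawn.

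Finally, data processing gives $I(W';\Lambda|Z)\le I(Y;\Lambda|Z)+I(\chi;\Lambda|Y,Z)$. The first term equals $I(W;\Lambda|Z)-I(W;\Lambda|Y,Z)$, because $\Lambda$ and $Y$ are independent given $W$. Since the $\chi_b$ are independent given $(W,Y,\Lambda)$, the second term is at most
\[
I(\chi;W,\Lambda|Y)\le\sum_bI(\chi_b;W,\Lambda|Y)\le\sum_b\epsilon_b .\qedhere
\]
\end{proof}

\subsection{Iteration}

Obtain state $0$ by applying Lemma~\ref{lem:noise} to the initial state. Obtain state $j+1$ from state $j$ by applying Lemma~\ref{lem:world} and then Lemma~\ref{lem:noise}. In state $j$, the variables $\Lambda$ and $Y$ are independent given $W$, and the costs sum to at most $2^jN(a-a')$.

Lemma~\ref{lem:noise} does not change the law of $(W,\Lambda)$. Summing \eqref{eq:drop}, with $I_j$ denoting mutual information in state $j$, we get
\[
\sum_{j<J}I_j(W;\Lambda|Y,Z)\le H(W|Z)+2^JN(a-a').
\]
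So some state $j<J$ satisfies \eqref{eq:key2}. In that state, Lemma~\ref{lem:predict} and $H(W|\Lambda)\le\sum_bH(W^b|\Lambda_b)$ give \eqref{eq:key1} with the additional term $\log(1+2\alpha|\Sigma|)$. Letting $\alpha$ tend to $0$ slowly enough with $N$ absorbs this term into $o(1)$. We generate $\Lambda$ from $W$ by the conditional law of that state, independently of all the observations. This proves Lemma~\ref{lem:key}.\hfill$\square$

\section{Proof of Theorem~\ref{thm:miso}}\label{app:miso}

\paragraph*{Part (a)}
We may assume the delays are bounded. For a fraction $1-o(1)$ of the demand vectors, the cache-less users request distinct files that no cache-aided user requests. We can therefore fix $K_2$ distinct cache-less demands such that the average of $H(X_{\dv})$, over cache-aided demands among the other $N-K_2$ files, is at most $T+o(1)$.

Each such $X_{\dv}$ determines the $K_2$ fixed files, so conditioning on them lowers its entropy by exactly $K_2$. For some value of these files, the average entropy is then at most $T-K_2+o(1)$. Fixing that value leaves a scheme with $K_1$ users and $N-K_2$ independent uniform files, in which $H(Z_k)\le\gamma(N-K_2)+O(1)$. Section~\ref{sec:conv} applies to this scheme and gives the claim.

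\paragraph*{Part (b)}
Fix $\dv$, and let $\mathbf y$ collect all channel outputs of all users. Then $I(W;\mathbf y)\le I_0$ bits. By the strong functional representation lemma of Li and El Gamal \cite[Theorem~1]{leg}, there is a variable $\Xi$, independent of $W$, such that $\mathbf y$ is a function of $(W,\Xi)$ and $H(\mathbf y|\Xi)\le I_0+\log_2(I_0+1)+4$ bits.

Let $X_{\dv}$ consist of $\mathbf y$, of $K$ flags showing which users decode incorrectly, and of the files requested by those users. Every user recovers its file from $X_{\dv}$ and its cache without error. The added data contribute at most $K+K\varepsilon F$ bits to $H(X_{\dv}|\Xi)$. Fix $\Xi$ at a value for which the entropy is no larger than its mean. Doing so for each $\dv$ gives a shared-link scheme whose delay is at most the left side of \eqref{eq:miso}. Part (a) completes the proof.\hfill$\square$

\end{document}
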